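\documentclass[fleqn,12pt]{article}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\begin{document}

\title{\small\textbf{QUANTUM PARTICLE IN THE THERMOSTAT: TWO-SIDED
UNCERTAINTY RELATIONS FOR AN ARBITRARY POTENTIAL}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equilibrium uncertainty product of the harmonic oscillator is an
explicit function of temperature, which has been interpreted as a
saturated Schr\"odinger relation. We extend this equality to arbitrary
confining potentials as a pair of inequalities, with the Fisher length
$\delta q$ as the uncertainty of the coordinate. The oscillator value
is a lower bound for any potential and any coupling to the thermostat,
and only the decoupled oscillator attains it. In the Gibbs state of any
number of degrees of freedom this value is exceeded by less than a
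factor $3/2$. The upper bound extends to a Caldeira--Leggett thermostat
of any strength. For one degree of freedom we prove
$\Delta p^2\leqslant\hbar^2/(4\delta q^2)+4mk_BT$ for every potential.
For two or more degrees of freedom no inequality of this form holds,
and the optimal correction is of logarithmic order.
\end{abstract}

Light atoms in solids, trapped ions and nanomechanical resonators are
often studied at temperatures where quantum and thermal fluctuations
are of the same size. Their description is usually borrowed from the
harmonic oscillator. Real potentials are anharmonic, they may have many
wells, and the coupling to the surroundings need not be weak. It is
therefore useful to know which relations of the solvable model belong
to thermal equilibrium in general.

Sukhanov [1] associated with the oscillator at temperature $T$ a
correlated coherent state (CCS) [2]. In this state the Schr\"odinger
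uncertainty relation (SUR) [3] is the equality
\begin{equation}\label{osc}
\Delta p^2\Delta q^2=(mD_{qu})^2+(mD_{term})^2
=\frac{\hbar^2}{4}\coth^2u,\qquad u=\frac{\hbar\omega}{2k_BT},
\end{equation}
where $D_{qu}=\hbar/2m$ and $D_{term}=D_{qu}/\sinh u$. The derivation
is confined to the quadratic potential. Many other relations for mixed
states are reviewed by Dodonov [4]. In particular, that of Yu and Oh
[5] is saturated by all Gaussian states.

For general potentials two lower bounds are closest to our subject.
Wang [6] proved that $\Delta q\Delta p\geqslant(\hbar/2)\coth u$ in
equilibrium, where now $u\tanh u=\hbar^2/(4mk_BT\Delta q^2)$. His
convexity argument is of the type introduced by Falk and Bruch [7],
which Huo [8] has recently developed for the quantum Fisher
information. The second bound is $\delta q\Delta p\geqslant\hbar/2$,
where $\delta q\leqslant\Delta q$ is the Fisher length. It is the
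Hoffmann-Ostenhof, or von Weizs\"acker, inequality [9]. It was studied
as an uncertainty relation by Hall [10], and at finite temperature by
Dufty and Trickey [11]. The first bound does not see the structure of
the distribution on scales below $\Delta q$, and the second does not
contain the temperature. Moreover, an extension of the \emph{equality}
(\ref{osc}) requires an upper bound as well. The upper bounds of
density functional theory [12] concern the least energy compatible with
a density, and not the kinetic energy of the actual thermal state.

Our aim is to obtain bounds on both sides, with constants independent
of the potential. Let
\begin{equation}\label{H}
H=-\frac{\hbar^2}{2m}\nabla^2+V(x),\qquad
x=(q,z)\in\mathbb R^n\times\mathbb R^{N-n},\qquad
\widehat\rho_G=\frac{e^{-\beta H}}{Z},
\end{equation}
where $\beta=1/k_BT$. The coordinates $q$ belong to the system and $z$
to the thermostat. Unequal masses are removed by rescaling. The case
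$N=n$ is the usual idealization of weak coupling, in which the system
is in its own Gibbs state. We assume only that $V$ is continuous and
that $V(x)/\ln|x|\to\infty$ as $|x|\to\infty$.

Let $\rho(q)$ be the equilibrium density of $q$ and let $p$ be the
conjugate momentum, whose mean is zero. Put
\begin{gather}
J=\int\frac{|\nabla\rho|^2}{\rho}\,dq,\qquad
\delta q^2=\frac nJ,\qquad
\Delta p^2=\frac{\langle|p|^2\rangle}{n},\nonumber\\
y=\frac{\Delta p^2}{mk_BT},\qquad
s=\frac{\hbar^2}{4mk_BT\,\delta q^2}=u\tanh u .\label{def}
\end{gather}
From now on the last equality defines $u>0$. For the oscillator
$\delta q=\Delta q$, and $u$ is the same as in (\ref{osc}). Define also
the function $\Phi$ by $\Phi(u\tanh u)=u\coth u$, so that (\ref{osc})
reads $y=\Phi(s)$. We shall establish three relations.

The first holds \emph{for every potential $V$, and hence for every
coupling}:
\begin{equation}\label{A}
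y\geqslant\Phi(s),\qquad\text{that is,}\qquad
\delta q\,\Delta p\geqslant\frac\hbar2\coth u .
\end{equation}
\emph{Equality holds if and only if $V=m\omega^2|q-q_0|^2/2+W(z)$ for
some $\omega$, $q_0$ and $W$.}

The second concerns an arbitrary confining potential $U(q)$ and a
Caldeira--Leggett thermostat [13] of any finite number of oscillators,
\begin{equation}\label{CL}
V=U(q)+\frac m2\sum_b\omega_b^2(z_b-c_b\cdot q)^2,\qquad
\omega_b>0,\quad c_b\in\mathbb R^n .
\end{equation}
The thermostat enters through the single number
\begin{equation}\label{y0}
y_0=1+\frac2n\sum_{l=1}^\infty\tr\frac{g_l}{1+g_l},\qquad
g_l=\sum_b\frac{\omega_b^2\,c_bc_b^{\mathsf T}}{\omega_b^2+\nu_l^2},
\qquad\nu_l=\frac{2\pi l}{\hbar\beta}.
\end{equation}
This is the known value of $y$ for the free quantum Brownian particle
[14]. For $N=n$ it equals $1$. \emph{For every $U$, $n$ and $T$,}
\begin{equation}\label{B}
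y-y_0-y_0\ln\frac{y}{y_0}\leqslant s,
\end{equation}
\emph{and consequently}
\begin{equation}\label{two}
\frac\hbar2\coth u\;\leqslant\;\delta q\,\Delta p\;<\;
\frac32\sqrt{y_0}\;\frac\hbar2\coth u .
\end{equation}

The third removes the logarithm. \emph{For $N=n=1$ and every
potential,}
\begin{equation}\label{C}
y\leqslant s+4,\qquad\text{that is,}\qquad
\Delta p^2\leqslant\frac{\hbar^2}{4\,\delta q^2}+4mk_BT .
\end{equation}
\emph{The number $4$ cannot be replaced by $1.14$. For each
$N=n\geqslant2$ there are $c>0$ and a sequence of Gibbs states with
$y\to\infty$ and $y-s\geqslant c\ln y$.}

In the derivations we set $\hbar=m=1$. The Feynman--Kac formula and
Jensen's inequality [15] give
\[
e^{-tH}(x,x)\leqslant(2\pi t)^{-N/2}\,\frac1t\int_0^t
\mathbb E\,e^{-tV(x+B_\tau)}\,d\tau,
\]
where $B$ is a Brownian bridge. Hence $Z(t)=\Tr e^{-tH}$ is finite for
all $t>0$, and so are $\langle|x|^2\rangle$, the energy and the
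entropy. We denote by $E_0<E_1\leqslant\dots$ the levels, by $\psi_j$
real orthonormal eigenfunctions with $\psi_0>0$, and put
$P_j=e^{-\beta E_j}/Z$.

\bigskip
We begin with the lower bound (\ref{A}). It combines three known tools:
a spectral representation of the kinetic energy (compare \L uczka
[16]), the comparison of classical and quantum Fisher information of
Braunstein and Caves [17], and convexity as in [6--8].

Fix one component $q_i$. Write $\partial$ for the derivative in it,
$D_{jk}=(\psi_j,\partial\psi_k)=-D_{kj}$ and
$q_{jk}=(\psi_j,q_i\psi_k)$. The Schr\"odinger equation and integration
by parts give
\begin{equation}\label{trk}
D_{kj}=-(E_k-E_j)q_{kj},\qquad
1=-2(\partial\psi_j,q_i\psi_j)=2\sum_k(E_k-E_j)q_{kj}^2 .
\end{equation}
Average the second identity with the weights $P_j$. The double series
converges absolutely by the Cauchy--Schwarz inequality, so we may
symmetrize it. It follows that the nonnegative numbers
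\[
\mu_{jk}=\frac1n\sum_{i=1}^n\frac{P_j-P_k}{E_k-E_j}\,D_{jk}^2
\qquad(E_j\neq E_k)
\]
have sum $1$. Put $u_{jk}=\beta|E_j-E_k|/2$, so that
$|P_j-P_k|=(P_j+P_k)\tanh u_{jk}$. Since
$\langle p_i^2\rangle=\frac12\sum(P_j+P_k)D_{jk}^2$, and $D_{jk}=0$
when $E_j=E_k$, we obtain
\begin{equation}\label{ymu}
y=\sum\mu_{jk}\,u_{jk}\coth u_{jk}.
\end{equation}

For a real smooth function $f(q)$ of compact support,
\begin{align*}
\Big(\int\rho\,\partial f\,dq\Big)^2
&=\Big(\sum_{j,k}(P_j-P_k)f_{jk}D_{jk}\Big)^2\\
&\leqslant\sum_{j,k}\frac{P_j+P_k}{2}f_{jk}^2\;\cdot\;
\sum_{j,k}\frac{2(P_j-P_k)^2}{P_j+P_k}D_{jk}^2 .
\end{align*}
The first factor is $\int f^2\rho\,dq$. By duality the second factor is
at least $\int(\partial\rho)^2/\rho\,dq$. Summation over $i$ gives
\begin{equation}\label{smu}
s\leqslant\sum\mu_{jk}\,u_{jk}\tanh u_{jk}.
\end{equation}

The function $\Phi$ is strictly increasing and strictly convex. Indeed,
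with $\xi=2u$,
\begin{gather}
\Phi'=\coth^2u\;\frac{\sinh\xi-\xi}{\sinh\xi+\xi},\label{dphi}\\
\frac{d}{d\xi}\ln\Phi'
=\frac{2(\xi\sinh\xi\cosh\xi-2\sinh^2\xi+\xi^2)}
{\sinh\xi\,(\sinh^2\xi-\xi^2)},\nonumber
\end{gather}
and the bracket in the numerator equals
$\sum_{k\geqslant3}(k/2-1)(2\xi)^{2k}/(2k)!>0$. Now (\ref{A}) follows
from (\ref{ymu}), (\ref{smu}) and Jensen's inequality.

If equality holds, all $u_{jk}$ with $\mu_{jk}\neq0$ have a common
value $\beta\omega/2$. Then (\ref{trk}) gives $D_{k0}=-\omega q_{k0}$
for all $k\geqslant1$ and all components. This means
$\nabla_q\psi_0=-\omega(q-q_0)\psi_0$, where $q_0$ is the mean of $q$
in the ground state. Thus $\psi_0$ is $e^{-\omega|q-q_0|^2/2}$ times a
function of $z$, and $V=E_0+\nabla^2\psi_0/2\psi_0$ has the stated
form. The converse is (\ref{osc}).

\bigskip
We turn to the upper bound (\ref{B}). The plan is to estimate the free
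energy from both sides by expressions in which $U$ appears in the same
way, and then to subtract. We use three standard inequalities [15, 18]:
\begin{gather}
\Tr A\gamma-S(\gamma)\geqslant-\ln\Tr e^{-A},\label{gibbs}\\
\Tr e^{-A-B}\leqslant\Tr e^{-B/2}e^{-A}e^{-B/2},\label{gt}\\
\Tr(BAB)^r\leqslant\Tr B^rA^rB^r\qquad(r\geqslant1).\label{alt}
\end{gather}
In the Gibbs principle (\ref{gibbs}), $\gamma$ is a density operator
and $S$ is the von Neumann entropy. There and in the Golden--Thompson
inequality (\ref{gt}) the operators $A$, $B$ are bounded below, and
their sum is a densely defined form sum. In the Araki--Lieb--Thirring
inequality (\ref{alt}) they are positive and bounded. The use of
(\ref{gt}) below follows an idea of Frank and Lieb [19]. Trial states
with a prescribed density are a customary device [12].

Let $H_\lambda$, $\lambda>0$, be the Hamiltonian with the potential
(\ref{CL}), with $U$ omitted and $|p|^2/2$ replaced by
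$\lambda|p|^2/2$. A unitary shift of $z_b$ by $c_b\cdot q$ leaves $q$
unchanged and brings it to the form
\[
H_\lambda=\frac\lambda2\Big|p-\sum_bc_b\pi_b\Big|^2
+\frac12\sum_b(\pi_b^2+\omega_b^2z_b^2),
\]
where $\pi_b$ is conjugate to $z_b$. This operator commutes with $p$.
Let $H_\lambda(k)$ be its fibre at $p=k$. For bounded integrable
$f(q)\geqslant0$,
\begin{gather}
\Tr\sqrt f\,e^{-tH_\lambda}\sqrt f=\zeta(\lambda,t)\int f\,dq,
\label{zeta}\\
\zeta(\lambda,t)=\int\Tr e^{-tH_\lambda(k)}\frac{dk}{(2\pi)^n}.
\nonumber
\end{gather}
The function $\zeta(\lambda,\beta)$ is a Gaussian integral over closed
paths. In the original variables each frequency $\nu_l$ contributes two
real modes, with the quadratic form
\[
\nu_l^2|q|^2/\lambda+\sum_b\big[\nu_l^2z_b^2
+\omega_b^2(z_b-c_b\cdot q)^2\big].
\]
Integration over the $z_b$ leaves
$(\nu_l^2/\lambda)\,q\cdot(1+\lambda g_l)q$. Therefore
$\zeta(\lambda,\beta)$ equals
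$\lambda^{-n/2}\prod_l\det(1+\lambda g_l)^{-1}$, up to a factor
independent of $\lambda$. Its logarithm is concave in $\ln\lambda$ and
has slope $-ny_0/2$ at $\lambda=1$. Hence
\begin{equation}\label{conc}
\ln\zeta(\lambda,\beta)-\ln\zeta(1,\beta)
\leqslant-\frac n2\,y_0\ln\lambda .
\end{equation}

By the Feynman--Kac formula the density $\rho$ is bounded, and locally
bounded away from zero. Its entropy $h=-\int\rho\ln\rho\,dq$ is finite.
Consider the trial state
\[
\gamma=\sqrt\rho\;e^{-\beta H_1}\sqrt\rho\,/\,\zeta(1,\beta).
\]
By (\ref{zeta}) it has trace $1$ and coordinate density $\rho$. It is a
mixture over $k$ of the wave functions $\sqrt\rho\,e^{ik\cdot q}$,
accompanied by the operators $e^{-\beta H_1(k)}$ of the thermostat. In
such a wave function $p$ has mean $k$ and total variance $J/4$. With
$E_f=-\partial_\beta\ln\zeta(1,\beta)$ we thus have
\[
\Tr H\gamma=E_f+\frac J8+\int U\rho\,dq .
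\]
From (\ref{alt}) and (\ref{zeta}),
\[
\Tr\gamma^r\leqslant\frac{\zeta(1,r\beta)}{\zeta(1,\beta)^r}
\int\rho^r\,dq .
\]
Since $S(\gamma)\geqslant-(r-1)^{-1}\ln\Tr\gamma^r$, the limit
$r\downarrow1$ gives
$S(\gamma)\geqslant h+\beta E_f+\ln\zeta(1,\beta)$. Inequality
(\ref{gibbs}) with $A=\beta H$ now yields
\begin{equation}\label{up}
-\ln Z\leqslant\beta\int U\rho\,dq-h-\ln\zeta(1,\beta)+\frac n2\,s .
\end{equation}

Next apply (\ref{gibbs}) to the state $\widehat\rho_G$ and to
$A=\beta H_\lambda-\ln\rho(q)$. By (\ref{gt}) and (\ref{zeta}),
$\Tr e^{-A}\leqslant\zeta(\lambda,\beta)$. Also
$\beta\langle H\rangle-S(\widehat\rho_G)=-\ln Z$. Hence
\begin{equation}\label{down}
-\ln Z\geqslant\beta\int U\rho\,dq-h-\ln\zeta(\lambda,\beta)
+\frac n2(1-\lambda)\,y .
\end{equation}
Comparing (\ref{up}) with (\ref{down}) and using (\ref{conc}), we find
\begin{equation}\label{lam}
(1-\lambda)\,y\leqslant s-y_0\ln\lambda\qquad\text{for all }\lambda>0.
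\end{equation}
The choice $\lambda=y_0/y$ gives (\ref{B}).

The choice $\lambda=5/18$ gives $y<1.39\,s+1.78\,y_0$. On the other
hand, at $u=\ln4$ we have $\tanh u=15/17$, $s=1.2232\ldots$,
$\Phi=1.5711\ldots$ and, by (\ref{dphi}), $\Phi'=0.6213\ldots$ The
tangent at this point shows that $\Phi(s)\geqslant0.62\,s+0.81$ for all
$s$. Since $y_0\geqslant1$, it follows that $y<\frac94y_0\Phi(s)$. This
is (\ref{two}), because $\delta q^2\Delta p^2=y/4s$ and
$\Phi(s)/s=\coth^2u$.

\bigskip
The relation (\ref{C}) needs a different argument, which uses the fact
that a point divides the line. Let $N=n=1$ and $t=\beta/2$, and let
$K_r(x,x')$ be the kernel of $e^{-rH}$. Consider the curve in the real
space $L^2(\mathbb R)$ given by
\[
v(x)=K_t(x,\cdot)=\sum_je^{-tE_j}\psi_j(x)\,\psi_j .
\]
Up to normalization, $K_t$ is the wave function of the thermal vacuum
of thermo field dynamics. On any bounded interval the Schr\"odinger
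equation gives $|\psi_j|+|\psi_j'|\leqslant C(1+|E_j|)$, so $v$ is
continuously differentiable. We have $\|v(x)\|^2=Z\rho(x)>0$ and
$\int\|v'\|^2dx=Z\Delta p^2$. Let $\Pi_a$ be the projector onto the
orthogonal complement of $v(a)$. Since $Z\rho'=2(v,v')$,
\begin{equation}\label{geo}
Z\Big(\Delta p^2-\frac J4\Big)=\int\|X(a)\|^2\,da,\qquad
X(a)=\Pi_av'(a).
\end{equation}
This identity is the decomposition used in [11]. We have to bound its
right-hand side from above.

Place an impenetrable wall at $a$. Let $E_j^\pm(a)$ and $\chi_j^\pm$ be
the levels and normalized eigenfunctions to its right and to its left.
Let $v^D(x)$ be the analogue of $v(x)$ in the presence of the wall. The
same estimate of the eigenfunctions shows that the limits
$\eta_\pm=\lim_{\varepsilon\downarrow0}v^D(a\pm\varepsilon)/\varepsilon$
exist in $L^2$. They are nonnegative functions supported on opposite
sides of $a$, and
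\[
\|\eta_\pm\|^2=\sum_je^{-\beta E_j^\pm(a)}\,|(\chi_j^\pm)'(a)|^2 .
\]
The Hadamard formula for the motion of a wall [20] states that
$dE_j^\pm/da=\pm\frac12|(\chi_j^\pm)'(a)|^2$. Each term of the last sum
is therefore a total derivative. By the minimax principle
$E_j^\pm(a)\geqslant E_j$, and so
\begin{equation}\label{wall}
\int\|\eta_\pm\|^2\,da\leqslant\frac2\beta\sum_je^{-\beta E_j}
=\frac{2Z}{\beta}.
\end{equation}

It remains to compare $X$ with $\eta_\pm$ at a fixed point $a$. The
difference $v(x)-v^D(x)$ is the contribution of the Feynman--Kac paths
from $x$ that reach $a$. Stopping them at the first visit, we obtain
for $x\neq a$
\begin{equation}\label{first}
v(x)-v^D(x)=\int_0^t\kappa_x(\tau)\,K_{t-\tau}(a,\cdot)\,d\tau,
\qquad\kappa_x\geqslant0 .
\end{equation}
Here $\kappa_x$ is the density of the first passage time, weighted by
$\exp(-\int V)$. It is bounded, and
$\|K_r(a,\cdot)\|\leqslant Cr^{-1/4}$ for $r\leqslant t$, so the
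integral converges in $L^2$.

The function $R(r)=K_r(a,a)=\sum_je^{-rE_j}\psi_j(a)^2$ has a convex
logarithm. For $0<r,r'\leqslant t$ the numbers $r+t$ and $r'+t$ lie
between $r+r'$ and $2t$, and the two pairs have the same sum. Hence
\begin{equation}\label{pos}
\big(\Pi_aK_r(a,\cdot),\,\Pi_aK_{r'}(a,\cdot)\big)
=R(r+r')-\frac{R(r+t)R(r'+t)}{R(2t)}\geqslant0 .
\end{equation}
Thus any two vectors of the form (\ref{first}) have a nonnegative
scalar product even after the projection $\Pi_a$. Take them at
$x=a+\varepsilon$ and $x=a-\varepsilon$, divide each by $\varepsilon$,
and let $\varepsilon\to0$. Since $\Pi_av(a)=0$, the result is
$(X-\Pi_a\eta_+,\,-X-\Pi_a\eta_-)\geqslant0$, or
\[
\|X\|^2\leqslant(X,\eta_+-\eta_-)+(\Pi_a\eta_+,\Pi_a\eta_-).
\]
The functions $\eta_\pm$ are orthogonal, so the last term equals
$-(\eta_+,v(a))(\eta_-,v(a))/\|v(a)\|^2$. This is not positive, because
all three functions are nonnegative. The Cauchy--Schwarz inequality now
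gives
\begin{equation}\label{local}
\|X\|^2\leqslant\|\eta_+-\eta_-\|^2=\|\eta_+\|^2+\|\eta_-\|^2 .
\end{equation}
From (\ref{geo}), (\ref{wall}) and (\ref{local}) we obtain
$\Delta p^2-J/4\leqslant4/\beta$, which is (\ref{C}).

\bigskip
For the oscillator $y-s=2u/\sinh2u<1$, so one might expect (\ref{C}) to
hold with the equipartition constant $1$. A chain of wells shows that
it does not. Let $M$ be an integer and $\mu(\xi)$ a smooth positive
function on $[0,M+1]$. Put $dx=\sqrt\mu\,d\xi$, $\phi=\mu^{1/4}$ and
$V=\phi_{xx}/2\phi$, at first with hard walls at the ends. For
$\psi=\phi f$,
\[
\|\psi\|^2=\int f^2\mu\,d\xi,\qquad
(\psi,H\psi)=\frac12\int f_\xi^2\,d\xi .
\]
In terms of the vector $F=(e^{-\beta E_j/2}f_j)_j$, the integral in
(\ref{geo}) becomes
\begin{equation}\label{string}
\int\min_{g\in\mathbb R}|F_\xi-gF|^2\,d\xi .
\end{equation}
Discarding components of $F$, or a part of the interval, can only
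decrease it.

Let $\mu$ tend weakly to $\sum_{i=1}^M\delta(\xi-i)$. The numbers
$1/E_j$ are the eigenvalues of the form $\int f^2\mu\,d\xi$ on the
space $H^1_0$ with squared norm $\frac12\int f_\xi^2d\xi$. These forms
converge in norm, since $H_0^1$ is compactly embedded in the continuous
functions, and their traces stay bounded. So the first $M$ levels
converge, their eigenfunctions converge in $H^1_0$, and the remaining
levels contribute nothing to $Z$ in the limit. The limiting functions
are linear between the integers. At the integers they are the
eigenvectors of $(\Lambda f)_i=f_i-(f_{i-1}+f_{i+1})/2$, and therefore
$F(i)\cdot F(k)=(e^{-\beta\Lambda})_{ik}$.

Let $\theta_i$ be the angle between $F(i)$ and $F(i+1)$, and put
$A_i=|F(i)||F(i+1)|\sin\theta_i$. On $[i,i+1]$ the integrand of
(\ref{string}) is $A_i^2/|F|^2$, while $F$ turns with angular velocity
$A_i/|F|^2$. The segment thus contributes $A_i\theta_i$. Far from the
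ends of a long chain $(e^{-\beta\Lambda})_{ik}$ tends to
$e^{-\beta}I_{i-k}(\beta)$, where $I_k$ is the modified Bessel
function. Letting $M\to\infty$, we get
\begin{equation}\label{chain}
\sup\,(y-s)\geqslant\beta\theta\sin\theta,\qquad
\cos\theta=I_1(\beta)/I_0(\beta).
\end{equation}
At $\beta=2$ the power series give $I_0=2.2795\ldots$ and
$I_1=1.5906\ldots$ Then $\theta>0.798$ and $\sin\theta>0.716$, so the
right-hand side exceeds $1.14$. Finally, the hard walls can be replaced
by steep parabolas. By monotone convergence of forms this changes $Z$,
the first $M$ levels and, in the $H^1$ norm, their eigenfunctions
arbitrarily little. Hence (\ref{chain}) holds in our class of
potentials.

\bigskip
In the plane many wells can be attached to one common centre, and then
$y-s$ is unbounded. Below $c$ and $C$ denote positive constants
independent of the large integer $M$. In polar coordinates
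$(r,\theta)$ put
\begin{gather}
w=\phi_0^2+\phi_1^2+\phi_2^2,\qquad
V=\frac{\nabla^2\sqrt w}{2\sqrt w},\label{star}\\
\phi_0=M^{-2}e^{-r^2/2},\qquad\phi_1=(1-r^2)_+^2,\qquad
\phi_2=r^2e^{-r^2/2}\sin M\theta .\nonumber
\end{gather}
The function $w$ is positive and of class $C^3$, so $V$ is continuous.
Where they are defined, the ratios $\nabla^2\phi_i/\phi_i$ are
\begin{equation}\label{ratios}
r^2-2,\qquad\frac{16r^2-8}{(1-r^2)^2}\geqslant-32,\qquad
r^2-6+\frac{4-M^2}{r^2}.
\end{equation}
Since $\sqrt w\,\nabla^2\sqrt w\geqslant\sum\phi_i\nabla^2\phi_i$ and
$\phi_2^2\leqslant Cr^2w$, we have $2V\geqslant r^2-CM^2$. The ground
state is proportional to $\sqrt w$, with $E_0=0$. Let a bar and $\Var$
denote the mean and the variance with respect to the density
$w/\int w$, where $c\leqslant\int w\leqslant C$. For $\psi=\psi_0f$ the
squared norm is $\overline{f^2}$ and the energy is
$\frac12\overline{|\nabla f|^2}$.

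First, there is a spectral gap that is uniform in $M$:
\begin{equation}\label{poinc}
\Var f\leqslant C\,\overline{|\nabla f|^2}.
\end{equation}
Indeed, on each ray the measures $\phi_i^2\,r\,dr$ are multiples of
three fixed log-concave measures, whose densities are positive on
$[1/4,1/2]$. Every finite log-concave measure on the line satisfies a
Poincar\'e inequality [21]. So if $f_*(\theta)$ is the average of $f$
over $1/4\leqslant r\leqslant1/2$, then on each ray
\[
\int(f-f_*)^2\,w\,r\,dr\leqslant C\int f_r^2\,w\,r\,dr .
\]
The variance of $f_*$ is bounded by $C\int|f_*'|^2d\theta$. This is at
most $C\,\overline{|\nabla f|^2}$, because $w\geqslant c$ on the
annulus. The two estimates give (\ref{poinc}).

Second, there are many low levels. Fix a smooth $\chi(r)\not\equiv0$
supported in $(1,2)$. On each of the $2M$ sectors between the zeros of
$\sin M\theta$ take $f=\chi(r)\min\{1,M^2|\sin M\theta|\}$, extended by
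zero. Then $\overline{f^2}\geqslant c/M$. The angular derivative is at
most $CM^3$, and it vanishes outside a set of area $CM^{-3}$ on which
$w\leqslant CM^{-4}$. Hence $\overline{|\nabla f|^2}\leqslant C/M$, and
at least $2M$ levels lie below $C$.

Choose $\beta$ so that $Z(\beta)=2$. Then
$2\geqslant2Me^{-C\beta}$, so $\beta\geqslant c\ln M$. The lower bound
for $V$ gives $Z(1)\leqslant Z(M^{-2})\leqslant CM^4$. By the convexity
of $\ln Z$,
\begin{equation}\label{size}
\langle H\rangle\leqslant\frac{\ln Z(1)}{\beta-1}\leqslant C,\qquad
\Delta p^2\leqslant CM^2,\qquad\ln y\leqslant C\beta .
\end{equation}
Now put $F=(\sqrt{P_j}\,\psi_j/\psi_0)_j$ and $\mathbf e=F/|F|$. Then
\[
F_0=2^{-1/2},\qquad\overline{|F|^2}=1,\qquad\Var F=\frac12,\qquad
\overline{|\nabla F|^2}=2\langle H\rangle\leqslant C,
\]
where variances are summed over the components. As in (\ref{geo}), and
by (\ref{poinc}),
\begin{equation}\label{vare}
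y-s=\frac\beta2\,\overline{|F|^2|\nabla\mathbf e|^2}
\geqslant c\,\beta\Var\mathbf e .
\end{equation}

Third, $|F|^2$ is uniformly integrable: the contribution of the set
$|F|>L$ to $\overline{|F|^2}$ tends to zero as $L\to\infty$, uniformly
in $M$. To see this, note that $|F|=\sqrt\rho/\psi_0$ has the
rotational symmetry of $V$, so that $|F|=G(r,M\theta)$. Pass to the
angle $M\theta$ modulo $2\pi$. This preserves averages, replaces
$\sin M\theta$ by $\sin\theta$ in $\phi_2$, and does not increase the
gradient. After this replacement all three ratios (\ref{ratios}) are at
least $r^2-C$, and integration by parts gives
\[
\int\Big(|\nabla(G\phi_i)|^2+(r^2-C)(G\phi_i)^2\Big)
\leqslant\int|\nabla G|^2\phi_i^2\leqslant C .
\]
By Rellich's criterion the functions $G\phi_i$ lie in a fixed compact
subset of $L^2(\mathbb R^2)$. The set $G>L$ has measure at most $C/L^2$
with respect to the weight $\phi_2^2$, which is now fixed and positive
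almost everywhere. By compactness the integrals of $(G\phi_i)^2$ over
such sets tend to zero uniformly, as claimed.

Suppose that $\Var\mathbf e\to0$ along a subsequence. By uniform
integrability $F-|F|\overline{\mathbf e}\to0$ in the mean square. The
zeroth component gives $|F|\overline{\mathbf e}_0\to2^{-1/2}$. As
$\overline{|F|^2}=1$, this forces $|F|\to1$, and so
$F-\overline{\mathbf e}\to0$ in the mean square. That contradicts
$\Var F=1/2$. Hence $\Var\mathbf e\geqslant c$, and (\ref{size}) and
(\ref{vare}) give
\begin{equation}\label{log}
y-s\geqslant c\,\beta\geqslant c'\ln y,\qquad y\to\infty .
\end{equation}
For $n>2$ it suffices to add $n-2$ independent oscillators of unit
frequency. This completes the proof of all the assertions. The bounds
are collected in the table.

\par\bigskip\noindent
\begin{tabular}{|c|c|c|}
\hline
Any $V$, any coupling & Any $U$, thermostat (\ref{CL}) &
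Any $V$, $N=n=1$\\
\hline
$y\geqslant\Phi(s)$ & $y\leqslant s+y_0+y_0\ln(y/y_0)$ &
$y\leqslant s+4$\\
\hline
\end{tabular}
\par\bigskip

The following conclusions can be drawn, with $\hbar$ and $m$ restored.

1. The relation (\ref{A}) contains both earlier lower bounds. It is
strictly stronger than that of [9--11] at every $T>0$, because
$\Phi(s)>s$. For $n=1$ it is strictly stronger than that of [6]
whenever $\rho$ is not Gaussian, because then $\delta q<\Delta q$.
Since $\Phi(s)\geqslant1+s/3$, it also gives
\[
\Delta p^2\geqslant mk_BT+\frac{\hbar^2}{12\,\delta q^2}.
\]

2. For $N=n$ the oscillator formula (\ref{osc}), written with
$\delta q$, gives the uncertainty product of every system (\ref{H})
within a factor $3/2$. By (\ref{A}) and (\ref{B}) its relative error
tends to zero both as $u\to0$ and as $u\to\infty$, uniformly in the
potential and in $n$. The size of the thermostat (\ref{CL}) affects the
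bounds only through $y_0$.

3. The CCS of [1] has a counterpart for every potential. For $n=1$ put
\[
\psi=\rho^{(1-i\alpha)/2},\qquad\alpha=\sqrt{y/s-1},\qquad
Q=-\delta q^2\,\rho'/\rho .
\]
For the oscillator $Q=q$. The function $\psi$ reproduces the
equilibrium $\rho(q)$ and $\Delta p^2$; we do not claim that it
reproduces the whole momentum distribution. Since
$p\psi=\hbar(\alpha+i)Q\psi/(2\delta q^2)$, it saturates the SUR for
the pair $Q$, $p$, with $\Delta Q=\delta q$ and the correlator
$\sigma_{Qp}=\hbar\alpha/2$. Saturation thus holds by construction, and
the physical information lies in the value of $\alpha$. For
$D_{term}=\sigma_{Qp}/m$ our results read
\[
\frac{D_{qu}}{\sinh u}\leqslant D_{term}
\leqslant2\,\delta q\sqrt{k_BT/m},
\]
where the right inequality is for $N=1$. The value found in [1] is the
least one possible, and it characterizes the oscillator.

4. The quantum Fisher information $\mathcal F$ for a displacement of
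the state lies between $J$ and $4\Delta p^2/\hbar^2$ [17]. By
(\ref{C}), in every one-dimensional Gibbs state
$\mathcal F-J\leqslant16mk_BT/\hbar^2$. A plain measurement of the
coordinate therefore misses an amount of information that is bounded by
the mass and the temperature alone.

5. The lower bound (\ref{A}) is sharp at every $u$. The logarithm in
(\ref{B}) is of the right order for $N=n\geqslant2$, by (\ref{log}).
The constants $3/2$ and $4$ are not claimed to be optimal. The best
constant in (\ref{C}) lies between $1.14$ and $4$, and its value
remains open.

\begin{enumerate}
\item Sukhanov A.D. Quantum oscillator in the thermostat as a model in
the thermodynamics of open quantum systems. arXiv preprint, September
2005.
\item Dodonov V.V., Kurmyshev E.V., Man'ko V.I. Phys. Lett. A 79, 150,
1980.
\item Schr\"odinger E. Sitzungsber. Preuss. Akad. Wiss., 296, 1930.
\item Dodonov V.V. Uncertainty relations: a small zoo of remarkable
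inequalities discovered since 1927. arXiv:2603.07293.
\item Yu S., Oh C.H. Robertson--Schr\"odinger uncertainty relation
refined by skew information. arXiv:1303.6404.
\item Wang Y. On the lower bound of the Heisenberg uncertainty product
in the Boltzmann states. arXiv:2308.07613; see also Zhu Z.-F., Wang Y.
arXiv:2407.06715.
\item Falk H., Bruch L.W. Phys. Rev. 180, 442, 1969.
\item Huo S. Thermal envelopes for quantum Fisher information.
arXiv:2612.10986.
\item Hoffmann-Ostenhof M., Hoffmann-Ostenhof T. Phys. Rev. A 16, 1782,
1977.
\item Hall M.J.W. Phys. Rev. A 64, 052103, 2001.
\item Dufty J.W., Trickey S.B. Finite temperature scaling, bounds, and
inequalities for the non-interacting density functionals.
arXiv:1105.2276.
\item Lewin M., Lieb E.H., Seiringer R. Universal functionals in
density functional theory. arXiv:1912.10424.
\item Caldeira A.O., Leggett A.J. Ann. Phys. (N.Y.) 149, 374, 1983.
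\item Grabert H., Schramm P., Ingold G.-L. Phys. Rep. 168, 115, 1988.
\item Simon B. Functional Integration and Quantum Physics, 2nd ed. AMS,
2005; Trace Ideals and Their Applications, 2nd ed. AMS, 2005.
\item \L uczka J. Quantum counterpart of classical equipartition of
energy. arXiv:1911.06570.
\item Braunstein S.L., Caves C.M. Phys. Rev. Lett. 72, 3439, 1994.
\item Lieb E.H., Thirring W. In: Studies in Mathematical Physics.
Princeton Univ. Press, 1976, p. 269; Araki H. Lett. Math. Phys. 19,
167, 1990.
\item Frank R.L., Lieb E.H. Ann. Henri Poincar\'e 13, 1711, 2012.
\item Kong Q., Zettl A. J. Differential Equations 126, 389, 1996.
\item Bobkov S.G. Ann. Probab. 27, 1903, 1999.
\end{enumerate}

\end{document}
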